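\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{terminology}{Terminology}
\theoremstyle{remark}
\newtheorem{warning}[equation]{Warning}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}

\begin{document}

\title{Dirac stacks of flat homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring spectrum $E$ such that $E_*E$ is flat over $E_*$ determines a Dirac stack, whose coherent cohomology is the initial term of the $E$-based Adams spectral sequence. The theorems of Quillen and Milnor identify this stack for $\MU$ and $\Fp$. We prove a converse: an indecomposable commutative algebra in spectra with even noetherian homotopy is flat in this sense only if it is Landweber exact or has prime characteristic. At an odd prime, we also classify the flat homotopy commutative ring spectra with reduced and stably coherent homotopy. Their stacks form a two-parameter family that connects Quillen's stack to Milnor's.
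\end{abstract}

\maketitle

\section{Introduction}

Every ring spectrum has an Adams spectral sequence, and yet nearly all calculations that start from comodules use one of two. We show that there is a reason for this scarcity.

Let $E$ be a ring spectrum, and let $R = E_*$ and $\Gamma = E_*E$. Following~\cite{BLP}, we call $E$ descent-flat if $\Gamma$ is flat over $R$. Hesselholt and Pstr\k{a}gowski~\cite[\S5]{HP} study the geometric Dirac stack
$$\textstyle X_E \simeq \varinjlim_{[n] \in \Delta^{\mathrm{op}}} \Spec(\pi_*(E^{\otimes[n]}))$$
of such a ring spectrum. They describe the functors of points of Quillen's stack $X^Q \simeq X_{\MU}$ and, for odd $p$, of Milnor's stack $X^M \simeq X_{\Fp}$. We ask which other stacks occur.

Landweber's theorem~\cite{Landweber} produces substacks of $X^Q$. If $R$ is even, then its formal group defines, for every prime $p$, ideals $I_n = (v_0,\dots,v_{n-1}) \subset R$ with $v_0 = p$. One says that $E$ is Landweber exact if $v_0,v_1,\dots$ is a regular sequence for every $p$, and this implies that $E$ is descent-flat. The converse fails, as $\Fp$ shows. Our first result says that, for commutative algebras with even noetherian homotopy, this is the only way in which it fails.

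\begin{theorem}[Quillen or Milnor]\label{thm:A}
Let $E$ be a commutative algebra in spectra such that $R$ is even and noetherian and $\Spec(R)$ is connected. Then $E$ is descent-flat if and only if one of the following holds.
\begin{enumerate}
\item[{\rm (1)}] $E$ is Landweber exact. In this case, there are integers $n_p \geq 0$ such that $X_E \subset X^Q$ classifies the formal groups of height at most $n_p$ at every $p$.
\item[{\rm (2)}] Some prime $p$ is zero in $R$. In this case, $X_E \simeq X_{\Fp}$.
\end{enumerate}
\end{theorem}

The main step needs less commutativity and less finiteness. A ring is stably coherent if all polynomial algebras over it are coherent. Noetherian rings, $\MU_*$, and $\BP_*$ are examples.

\begin{theorem}[Converse of Landweber's theorem]\label{thm:B}
Let $E$ be a descent-flat ring spectrum such that $R$ is even and stably coherent and $\Spec(R)$ is connected. Let $p$ be a prime, and suppose that $I_m = 0$ and that $v_m \in R$ is not nilpotent. If $p = 2$, suppose also that $m = 0$ and that $E$ is either connective or a commutative algebra in spectra with $R$ noetherian. Then
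$$v_m,\ v_{m+1},\ v_{m+2},\ \dots$$
is a regular sequence in $R$.
\end{theorem}

Let $p$ be odd. For $0 \leq m \leq \infty$, let $X^{\geq m} \subset X^Q_{(p)}$ be the closed substack defined by $I_m$, and let $\mathcal{N}_m = I_m/I_m^2$ be its conormal sheaf. Raising degrees by one gives a sheaf $\Sigma\mathcal{N}_m$ of half-integer spin, and hence, an additive group
$$V_m \simeq \Spec(\Sym(\Sigma\mathcal{N}_m))$$
over $X^{\geq m}$. For $m \leq n \leq \infty$, we define $X_{m,n}$ to be the Dirac stack whose $T$-valued points are the pairs of a map $f \colon T \to X^{\geq m}$, of height at most $n$ at every point, and a torsor for $f^*V_m$.

\begin{theorem}[Classification at odd primes]\label{thm:C}
Let $p$ be odd, and let $E$ be a $p$-local ring spectrum such that $R$ is reduced and stably coherent and $\Spec(R)$ is connected. Then $E$ is descent-flat if and only if there exists $0 \leq m \leq \infty$ such that $I_m = 0$ and $(v_j)_{m \leq j < \infty}$ is regular. In this case,
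$$X_E \simeq X_{m,n},$$
where $n$ is the largest height of a point of $\Spec(R)$. All pairs $m \leq n$ occur. Moreover, $X_{0,\infty} \simeq X^Q_{(p)}$ and $X_{\infty,\infty} \simeq X^M$.
\end{theorem}

It follows that the Adams spectral sequence based on such a ring spectrum depends only on $(m,n)$; see Corollary~\ref{cor:ss}.

Two special cases of the classification were known. Hopkins and Smith~\cite{HopkinsSmith} classified the ring spectra with $R$ a field, which corresponds to $m = n$. Hovey--Strickland~\cite{HS05} and Naumann~\cite{Naumann} classified the Hopf algebroids and stacks of those theories that are assumed to be Landweber exact. Rudyak~\cite{Rudyak} proved a different converse of Landweber's theorem, in which the hypothesis is that $R \otimes_{\MU_*}\MU_*(-)$ is a homology theory. The evenly flat maps of Hahn--Raksit--Wilson~\cite{HRW} are required to be flat after base-change to every even algebra. Descent-flatness tests $E$ only against itself, and what we add is that this single test forces exactness.

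The difficulty is that $\Gamma$ is only the abutment of a K\"unneth spectral sequence, and its flatness does not make the higher Tor-groups vanish. We do not use that spectral sequence. Instead, we count how many odd elements in a fiber of $\Gamma$ can have nonzero product. By flatness, this number does not increase under specialization. At a point of height $m$, it is at most $m$. At any point, the nullhomotopies of $v_0,\dots,v_{m-1}$ already account for $m$ factors, so there is no room for the odd class that a zero-divisor would create. The final passage from evenness to regularity is a variant of arguments of Ravenel--Wilson--Yagita~\cite{RWY} and Hovey--Strickland~\cite[\S8]{HS99}.

Our results do not classify all descent-flat ring spectra. Evenness and coherence cannot be omitted, and further stacks occur if the first nonzero $v_m$ is nilpotent; see Warning~\ref{warn}. We do not classify the latter, and we do not know if the extra hypothesis for $p = 2$ in Theorem~\ref{thm:B} is necessary.

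\begin{terminology}
A ring spectrum is a commutative monoid in the homotopy category of spectra, whereas a commutative algebra in spectra is an $\mathbf{E}_\infty$-ring. A Dirac ring is a graded-commutative ring. All elements, ideals, and modules are homogeneous, and polynomial variables have even degree. We write $\Spec(R)$ for the space of homogeneous primes and $\kappa(\fq)$ for the graded residue field. Connected spaces are nonempty. A sequence is regular if each member acts injectively on the quotient by its predecessors, which may be zero. A point $\fq$ has height $n$ at $p$ if $I_n \subset \fq$ and $v_n \notin \fq$, and it has height $\infty$ if it contains $I_\infty = \bigcup_n I_n$. Stacks and torsors are taken with respect to the flat topology, as in~\cite{HP}.
\end{terminology}

\section{The descent groupoid}\label{sec:groupoid}

In this section, we compare the fibers of $\Gamma$ with the Morava $K$-theories of $E$. We fix a prime $p$ and a $p$-local ring spectrum $E$ such that $R$ is even and stably coherent. We choose an orientation $\BP \to E$ and use Araki's generators $v_i$.

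\subsection{Quotients of $\BP$}

We view $\BP$ as a commutative monoid in the homotopy category of $\MU_{(p)}$-modules, and we lift the $v_i$ to $\pi_*(\MU_{(p)})$. For a module $A$, we write $A/x$ for its tensor product with $\MU_{(p)}/x$. A quotient by infinitely many elements is the colimit of the finite quotients. We set
$$P(j) \simeq \BP/(v_0,\dots,v_{j-1}),$$
and we write $K(n)$ for Morava $K$-theory, with $K(0) \simeq \mathbb{Q}$ and $K(\infty) \simeq P(\infty) \simeq \Fp$. We will use the following facts.
\begin{enumerate}
\item[(P1)] Each $\MU_{(p)}/v_i$ admits a unital and associative product, which can be chosen commutative if $p$ is odd. For odd $p$, a map of $\MU_*$-algebras from $P(j)_*$ to the homotopy of an even commutative monoid in the homotopy category of $\MU_{(p)}$-modules is induced by a unique map of monoids. This includes $j = \infty$. See~\cite[\S\S2--3]{Strickland}.
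\item[(P2)] For every spectrum $V$, the map $K(n)_* \otimes_{P(n)_*}P(n)_*V \to K(n)_*V$ is an isomorphism. See~\cite{JW,Yagita}.
\end{enumerate}

The ring
$$N = \BP_*E = R[t_1,t_2,\dots]$$
is even and coherent. We write $u_i \in N$ for the image of $v_i$ under the map induced by the inclusion of the factor $\BP$. Then $(u_0,\dots,u_{j-1}) = I_jN$, and $u_j$ is congruent to $v_j \in R$ modulo this ideal.

\begin{lemma}\label{lem:nakayama}
Let $\fQ \subset N$ be a prime, let $x_1,\dots,x_r \in \pi_*(\MU_{(p)})$ be elements whose images lie in $\fQ$, and let $M_j = \pi_*(\BP/(x_1,\dots,x_j) \otimes E)$.
\begin{enumerate}
\item[{\rm (1)}] The $N$-module $M_j$ is finitely presented, and $\kappa(\fQ) \otimes_N M_j \neq 0$.
\item[{\rm (2)}] If $(M_r)_{\fQ}$ is even, then $x_1,\dots,x_r$ is a regular sequence in $N_{\fQ}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M_0 = N$, and there are exact sequences of $N$-modules
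\begin{equation}\label{eq:koszul}
0 \longrightarrow M_{j-1}/x_j \longrightarrow M_j \longrightarrow M_{j-1}[x_j] \longrightarrow 0.
\end{equation}
Here the right-hand term is the kernel of $x_j$, and the map onto it has odd degree. Part~(1) follows by induction from coherence and Nakayama's lemma.

For~(2), we localize at $\fQ$. If $M_j$ is even, then so is $M_{j-1}/x_j$, and Nakayama's lemma shows that the odd part of $M_{j-1}$ is zero. The module $M_{j-1}[x_j]$ is now both even and odd, and hence, zero. We conclude by descending induction on $j$.
\end{proof}

Let $\fq \subset R$ be a prime of height $n$. We say that a prime $\fQ \subset N$ is adapted to $\fq$ if it lies over $\fq$ and contains $u_j$ for all $j \neq n$. If $n = \infty$, then every prime over $\fq$ is adapted. If $n = 0$, then the logarithm provides an adapted prime. For $0 < n < \infty$, their existence is Lazard's theorem. Indeed, the formula
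\begin{equation}\label{eq:rightunit}
\textstyle \sum^F_{a,b \geq 0} t_a\,\eta_R(v_b)^{p^a} = \sum^F_{a,b \geq 0} v_b\,t_a^{p^b}
\end{equation}
in $\BP_*\BP$ from~\cite[\S4.3]{Green} shows that the image of $u_{n+i}$ in $\kappa(\fq)[t_1,t_2,\dots]$ is a unit times a monic polynomial of degree $p^n$ in $t_i$ with coefficients in $\kappa(\fq)[t_1,\dots,t_{i-1}]$.

\begin{lemma}\label{lem:visible}
If $\fq$ has height $n$ and $\fQ$ is adapted to $\fq$, then
$$\kappa(\fQ) \otimes_N K(n)_*E \neq 0.$$
In particular, $\kappa(\fq) \otimes_R K(n)_*E \neq 0$.
\end{lemma}

\begin{proof}
If $n$ is finite, then (P2) identifies the module with $\kappa(\fQ) \otimes_N P(n)_*E$, which is nonzero by Lemma~\ref{lem:nakayama}. If $n = \infty$, then it is the colimit of the unital algebras $\kappa(\fQ) \otimes_N P(j)_*E$ along maps that preserve the unit. Each of these algebras is nonzero by Lemma~\ref{lem:nakayama}, so the unit is nonzero in the colimit.
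\end{proof}

\subsection{Orbits}

For the rest of the section, we assume that $E$ is descent-flat.

\begin{lemma}\label{lem:kunneth}
If $M$ is an $E$-module in the homotopy category of spectra, then the canonical map $M_* \otimes_R\Gamma \to \pi_*(M \otimes E)$ is an isomorphism.
\end{lemma}

\begin{proof}
For $M \simeq V \otimes E$, this is a map of homology theories in $V$, which is an isomorphism for the sphere. In general,
$$M \otimes E \otimes E \rightrightarrows M \otimes E \to M$$
is a diagram of modules and a split coequalizer in the homotopy category of spectra. Both sides take it to a coequalizer, so the general case follows.
\end{proof}

We apply this to $M \simeq K(n) \otimes E$. Writing $C_n = K(n)_*E$, we obtain an isomorphism
\begin{equation}\label{eq:torsor}
C_n \otimes_R\Gamma \simeq C_n \otimes_{K(n)_*}C_n
\end{equation}
of $R$-bimodules. If $p$ is odd, then it is an isomorphism of $C_n$-algebras.

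We say that an $R$-module $T$ is invariant if the $\Gamma$-modules $T \otimes_R\Gamma$ and $\Gamma \otimes_RT$ are isomorphic.

\begin{proposition}\label{prop:orbits}
If $\fq$ and $\fq'$ have the same height, then
$$G = \kappa(\fq) \otimes_R\Gamma \otimes_R\kappa(\fq') \neq 0.$$
Consequently, the support of a finitely generated invariant $R$-module contains $\fq$ if and only if it contains $\fq'$.
\end{proposition}

\begin{proof}
We tensor~\eqref{eq:torsor} with $\kappa(\fq)$ on the left and with $\kappa(\fq')$ on the right. The right-hand side remains nonzero by Lemma~\ref{lem:visible}, and the left-hand side becomes a direct sum of shifts of $G$. This proves the first statement. If $T$ is invariant, then
$$(\kappa(\fq) \otimes_RT) \otimes_{\kappa(\fq)}G \simeq G \otimes_{\kappa(\fq')}(\kappa(\fq') \otimes_RT),$$
and the second statement follows from Nakayama's lemma.
\end{proof}

\subsection{Odd rank}

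The following invariant has no counterpart in ordinary algebraic geometry.

\begin{definition}
The odd rank $\rho(A)$ of a nonzero Dirac ring $A$ is the supremum of the integers $r \geq 0$ such that some product of $r$ odd elements of $A$ is nonzero. For $\fq \in \Spec(R)$, we write $\rho(\fq) = \rho(\kappa(\fq) \otimes_R\Gamma)$.
\end{definition}

Thus $\rho(A) = 0$ if and only if $A$ is even. The odd rank does not increase on passing to a subring, a quotient, or a localization. It is unchanged by base-change along an extension of even fields.

\begin{proposition}\label{prop:oddrank}
The odd rank has the following properties.
\begin{enumerate}
\item[{\rm (1)}] If $\fp \subset \fq$, then $\rho(\fq) \leq \rho(\fp)$.
\item[{\rm (2)}] If $\fq$ has height $0$, then $\rho(\fq) = 0$.
\item[{\rm (3)}] If $p$ is odd and $\fq$ has height $n$, then $\rho(\fq) = \rho(C_n)$.
\end{enumerate}
\end{proposition}

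\begin{proof}
The ring $(R/\fp) \otimes_R\Gamma$ is flat over the domain $R/\fp$, so it is a subring of $\kappa(\fp) \otimes_R\Gamma$. The ring $\kappa(\fq) \otimes_R\Gamma$ is a localization of one of its quotients. This proves~(1). Part~(2) holds because $\Gamma \otimes \mathbb{Q} \simeq R \otimes R \otimes \mathbb{Q}$ is even.

For~(3), let $L$ be the quotient of the nonzero Dirac ring $\kappa(\fq) \otimes_RC_n$ by a maximal ideal. Since $2$ is invertible, odd elements square to zero, so $L$ is an even field. The base-change of~\eqref{eq:torsor} along $C_n \to L$ is an isomorphism of Dirac rings
$$L \otimes_{\kappa(\fq)}(\kappa(\fq) \otimes_R\Gamma) \simeq L \otimes_{K(n)_*}C_n,$$
and~(3) follows.
\end{proof}

\subsection{Points of infinite height}

Over a noetherian ring, the orbit of infinite height cannot be deformed at all.

\begin{proposition}\label{prop:infinite}
If $R$ is noetherian and $\fq$ has infinite height, then $I_\infty R_{\fq} = 0$. In particular, $p = 0$ in $R_{\fq}$.
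\end{proposition}

\begin{proof}
Let $\kappa = \kappa(\fq)$ and $G = \kappa \otimes_R\Gamma \otimes_R\kappa$. The orientation maps the elements $t_i \in \BP_*\BP$ to $G$. We claim that the resulting map
\begin{equation}\label{eq:independent}
(\kappa \otimes_{\Fp}\kappa)[t_1,t_2,\dots] \longrightarrow G
\end{equation}
is injective.

Write $H_*$ for $\Fp$-homology, and let $C = \kappa \otimes_RH_*E$. Lemma~\ref{lem:visible}, applied to $\fQ = \fq N$, shows that the ring map
$$\kappa \otimes_{\Fp}H_*\BP \simeq \kappa \otimes_RN \longrightarrow C$$
has nonzero generic fiber. Its source is a domain, so it is injective. Therefore, so is
$$(\kappa \otimes_{\Fp}\kappa) \otimes_{\Fp}H_*(\BP \otimes \BP) \longrightarrow C \otimes_{\Fp}C.$$
The Hurewicz images of the $t_i$ in $H_*(\BP \otimes \BP)$ are algebraically independent. Hence, the composite of~\eqref{eq:independent} with the Hurewicz map $G \to C \otimes_{\Fp}C$ is injective, which proves the claim.

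Now let $I = I_\infty \subset R$, and let $W = \kappa \otimes_RI$. This is a finite-dimensional $\kappa$-vector space spanned by the $v_i$. The two units of $\Gamma$ extend $I$ to the same ideal, so flatness gives $\Gamma \otimes_RI \simeq I\Gamma \simeq I \otimes_R\Gamma$. We obtain a $G$-linear isomorphism
$$G \otimes_\kappa W \longrightarrow W \otimes_\kappa G.$$
By the reduction of~\eqref{eq:rightunit} modulo $I^2$, it takes $1 \otimes v_n$ to $\sum_{j \leq n}v_j \otimes t_{n-j}^{p^j}$.

Suppose that $W \neq 0$. Let $i$ be minimal such that $v_i \neq 0$ in $W$, and choose a linear form $\lambda \colon W \to \kappa$ with $\lambda(v_i) = 1$. Since $W$ is finite-dimensional, there is a relation $\sum_{i < n \leq s}c_nv_n = 0$ with $c_s = 1$. Applying the isomorphism above and then $\lambda$, we find that
$$\sum_{i < n \leq s}\ \sum_{i \leq j \leq n}(\lambda(v_j) \otimes c_n)\,t_{n-j}^{p^j} = 0$$
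in $G$. The variable $t_{s-i}$ occurs only in the term with $(n,j) = (s,i)$, and the coefficient of this term is $1$. This contradicts the claim. So $W = 0$, and the proposition follows from Nakayama's lemma.
\end{proof}

\section{The converse of Landweber's theorem}

We now prove Theorem~\ref{thm:B}. Until the final proof, $E$ is $p$-local and descent-flat, $R$ is even and stably coherent, and $I_m = 0$ for some finite $m$. If $p = 2$, then we take $m = 0$.

Let $\mathfrak{z}$ be the kernel of $R \to R[v_m^{-1}]$, and let $Z = \supp(R/\mathfrak{z})$. A point $\fq$ lies in $Z$ if and only if $v_m$ is not nilpotent in $R_{\fq}$, or equivalently, if and only if $\fq$ is a specialization of a point of height $m$. For $j \geq m$, we define
$$T_j = \ker(v_j \colon R/I_j \to R/I_j),$$
which is finitely presented by coherence. The two units of $\Gamma$ define the same ideal $I_j\Gamma$ and the same element $v_j \in \Gamma/I_j\Gamma$. Since they are flat, the modules $R/\mathfrak{z}$ and $T_j$ are invariant. We will show that $Z \cap \supp(T_j)$ is empty.

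\subsection{Evenness}

For $m \leq n \leq \infty$, we set
$$D_n = \pi_*(\BP/(v_j \mid m \leq j < n) \otimes E), \qquad \bar{D}_n = K(n)_* \otimes_{\BP_*}D_n.$$
We have $D_m = N$. We also have $\bar{D}_\infty = D_\infty$, because every $u_j$ annihilates $D_\infty$. If $m = 0$, then $\bar{D}_n = C_n$ by~(P2).

\begin{lemma}\label{lem:exterior}
If $p$ is odd, then there are isomorphisms of Dirac rings
$$P(n)_*E \simeq D_n \otimes \Lambda(\tau_0,\dots,\tau_{m-1}), \qquad C_n \simeq \bar{D}_n \otimes \Lambda(\tau_0,\dots,\tau_{m-1}),$$
where $\tau_i$ has degree $2p^i-1$. This does not require $E$ to be descent-flat.
\end{lemma}

\begin{proof}
Let $i < m$. Since $u_i = 0$ in $N$, we can choose $\tau_i \in \pi_*(\BP/v_i \otimes E)$ with boundary $1 \in N$. If $A$ is a quotient of $\BP$ by finitely many of the $v_j$, then
$$0 \longrightarrow A_*E \longrightarrow (A/v_i)_*E \longrightarrow A_*E \longrightarrow 0$$
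is an exact sequence of $A_*E$-modules, in which $\tau_i$ maps to $1$. So the middle term is free on $1$ and $\tau_i$, and $\tau_i^2 = 0$ because $p$ is odd. The first isomorphism follows by induction for finite $n$, and by passing to the colimit for $n = \infty$. The second follows from the first and~(P2).
\end{proof}

At the prime $2$, a Dirac field may contain odd elements, and we need a substitute for Proposition~\ref{prop:oddrank}~(3). By an even residue of height $n$, we mean an $E$-module $M$ in the homotopy category with two properties. Its underlying spectrum is a sum of suspensions of $K(n)$, and $M_*$ is a nonzero even vector space over $\kappa(\fq')$ for some point $\fq'$ of height $n$.

\begin{proposition}\label{prop:even}
Suppose that $Z$ contains a point of height $n$. If $p = 2$, suppose also that there is an even residue of height $n$. Then $\bar{D}_n$ is even.
\end{proposition}

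\begin{proof}
Let $p$ be odd. Choose $\fq \in Z$ of height $n$ and $\fp \subset \fq$ of height $m$. Since $\bar{D}_m$ is even, Proposition~\ref{prop:oddrank} and Lemma~\ref{lem:exterior} give
$$\rho(C_n) = \rho(\fq) \leq \rho(\fp) = \rho(C_m) \leq m.$$
If $d \in \bar{D}_n$ were odd and nonzero, then $d\,\tau_0\cdots\tau_{m-1}$ would be a nonzero product of $m+1$ odd elements of $C_n$. So $\bar{D}_n$ is even.

Let $p = 2$, and let $M$ be an even residue at a point $\fq'$ of height $n$. We have $\fq' \in Z$ by Proposition~\ref{prop:orbits}, so $\rho(\fq') = 0$ by Proposition~\ref{prop:oddrank}. Lemma~\ref{lem:kunneth} now shows that
$$\pi_*(M \otimes E) \simeq M_* \otimes_{\kappa(\fq')}(\kappa(\fq') \otimes_R\Gamma)$$
is even. It contains an even shift of $C_n = \bar{D}_n$ as a summand.
\end{proof}

\subsection{Regularity}

At a point of finite height, regularity follows from Nakayama's lemma.

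\begin{proposition}\label{prop:finite}
If $\fq$ has finite height $n$ and $\bar{D}_n$ is even, then $(T_j)_{\fq} = 0$ for all $j \geq m$.
\end{proposition}

\begin{proof}
This is clear for $j \geq n$, since $v_n$ is a unit at $\fq$. Let $\fQ$ be adapted to $\fq$. The module $\kappa(\fQ) \otimes_ND_n \simeq \kappa(\fQ) \otimes_N\bar{D}_n$ is even, and $D_n$ is finitely generated, so $(D_n)_{\fQ}$ is even. By Lemma~\ref{lem:nakayama}, the sequence $u_m,\dots,u_{n-1}$ is regular in $N_{\fQ}$. This says that $T_j \otimes_RN_{\fQ} = 0$ for $m \leq j < n$. Finally, $R_{\fq} \to N_{\fQ}$ is faithfully flat.
\end{proof}

This argument fails at infinite height, because an odd class in $D_j$ might die in $D_\infty$. We use quasi-compactness instead.

\begin{proposition}\label{prop:all}
If $\bar{D}_n$ is even for every height $n \leq \infty$ that occurs in $Z$, then $Z \cap \supp(T_j)$ is empty for all $j \geq m$.
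\end{proposition}

\begin{proof}
Suppose that $Z \cap \supp(T_j)$ is nonempty. By Proposition~\ref{prop:finite}, its points have infinite height, so $D_\infty$ is even. By Proposition~\ref{prop:orbits}, it contains every point of infinite height. Thus,
$$U = Z \smallsetminus \supp(T_j)$$
is the set of points of $Z$ of finite height. It is quasi-compact, because $T_j$ is finitely presented. Since having height less than a given integer is an open condition, the height is bounded on $U$.

Hence, there is an integer $h > m$ such that $Z$ has no point of height $h$. This means that $v_h$ is nilpotent in $R/(\mathfrak{z} + I_h)$. Every element of $\mathfrak{z}$ is annihilated by a power of $v_m$, so there exist $c,e \geq 0$ such that
\begin{equation}\label{eq:relation}
u_m^cu_h^e \in (u_m^{c+1},u_{m+1},\dots,u_{h-1}) \subset N.
\end{equation}

To derive a contradiction, we consider, for $a,b \geq 1$, the spectra
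$$Y_{a,b} \simeq \BP/(v_m^a,\,v_h^b,\,v_i \mid i > m,\ i \neq h) \otimes E.$$
The module $\pi_*(Y_{1,1}) = D_\infty$ is even, and its element $1$ is nonzero, because its image in $C_\infty$ is nonzero by Lemma~\ref{lem:visible}. There are cofiber sequences
$$\Sigma^{|v_m|}Y_{a,b} \to Y_{a+1,b} \to Y_{1,b}, \qquad \Sigma^{|v_h|}Y_{a,b} \to Y_{a,b+1} \to Y_{a,1},$$
whose left-hand maps induce $N$-linear maps that take $1$ to $u_m \cdot 1$ and to $u_h \cdot 1$, respectively. By induction, every $Y_{a,b}$ has even homotopy, and therefore, these maps are injective. So $u_m^cu_h^e \cdot 1$ is nonzero in $\pi_*(Y_{c+1,e+1})$. But the ideal in~\eqref{eq:relation} annihilates $1 \in \pi_*(Y_{c+1,e+1})$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We no longer assume that $E$ is $p$-local, and we define $Z$ and $T_j$ by the same formulas. We claim that $Z \cap \supp(T_j)$ is empty for all $j \geq m$. Since $p$ annihilates $T_j$, we may replace $E$ by $E_{(p)}$ in order to prove this. For odd $p$, the claim follows from Propositions~\ref{prop:even} and~\ref{prop:all}.

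Suppose that $p = 2$ and that $E$ is a commutative algebra with $R$ noetherian. Let $\fq \in Z$ have height $n > 0$. Since $2$ is not nilpotent in $R_{\fq}$, Proposition~\ref{prop:infinite} shows that $n$ is finite. By Lemma~\ref{lem:visible}, we have $K(n)_*E \neq 0$. The chromatic Nullstellensatz~\cite[Theorem~D]{BSY} then provides a map of commutative algebras from $E$ to the Lubin--Tate spectrum of height $n$ of some algebraically closed field. The Morava $K$-theory of this Lubin--Tate spectrum is an even residue of height $n$. So the claim follows from Propositions~\ref{prop:even} and~\ref{prop:finite}.

Suppose that $p = 2$ and that $E$ is connective. We may assume that $Z$ has a point $\fq$ with $2 \in \fq$. Then $\fq' = \fq + R_{>0}$ is a point of $Z$ of infinite height, and the Eilenberg--MacLane spectrum of $\kappa(\fq')$ is an even residue. So $D_\infty$ is even. Given $d$, the map $D_j \to D_\infty$ is an isomorphism in degrees at most $d$ for all large $j$. Moreover, if $j \geq 1$ and $D_{j+1}$ is even in degrees at most $d$, then so is $D_j$. Indeed, $D_j/u_j$ embeds in $D_{j+1}$, the module $D_j$ is bounded below, and $u_j$ has positive degree. It follows that $D_j$ is even for all $j \geq 1$, as is $D_0 = N$. The sequences~\eqref{eq:koszul} now show that $u_0,u_1,\dots$ is regular in $N$, so every $T_j$ is zero. This proves the claim.

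Finally, if $\fq \notin Z$, then $v_m$ is nilpotent in the nonzero ring $R_{\fq}$, so $\fq \in \supp(T_m)$. Hence, $\Spec(R)$ is the disjoint union of the closed subsets $Z$ and $\supp(T_m)$. The former is nonempty, because $v_m$ is not nilpotent. Since $\Spec(R)$ is connected, it is equal to $Z$, and therefore, $T_j = 0$ for all $j \geq m$.
\end{proof}

\section{Classification}

It remains to identify the stacks. We begin with the universal examples.

\subsection{Between Quillen's stack and Milnor's stack}

The Hopf algebroid $P(m)_*P(m)$ is classical; see~\cite{Wurgler}. We recall its structure and give it a geometric interpretation.

\begin{proposition}\label{prop:Pm}
If $p$ is odd and $0 \leq m \leq \infty$, then $P(m)$ is descent-flat and $X_{P(m)} \simeq X_{m,\infty}$.
\end{proposition}

\begin{proof}
We claim that
$$P(m)_*P(m) \simeq \BP_*\BP/I_m \otimes \Lambda(a_k \mid 0 \leq k < m),$$
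where $a_k$ has degree $2p^k-1$ and coproduct
\begin{equation}\label{eq:coproduct}
\textstyle \psi(a_k) = 1 \otimes a_k + \sum_{0 \leq i \leq k}a_i \otimes t_{k-i}^{p^i}.
\end{equation}
For $m = \infty$, this is Milnor's theorem~\cite{Milnor}, with $t_i$ and $a_k$ the conjugates of his generators. For $m = 0$, there is nothing to prove.

Let $0 < m < \infty$. Lemma~\ref{lem:exterior} shows that $P(m)_*P(m)$ is an exterior algebra over $\BP_*\BP/I_m$ with one generator in each degree $2p^k-1$ with $k < m$. The map $P(m) \to \Fp$ and its tensor powers induce isomorphisms on homotopy groups in degrees less than $2p^m-2$. For $k < m$, we define $a_k$ to be the unique lift of Milnor's class. It is indecomposable, because its image is so, and hence, the $a_k$ are also exterior generators. The formula~\eqref{eq:coproduct} lies in the range of degrees where it can be checked in $\Fp$. This proves the claim, and with it, descent-flatness.

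The stack $X^{\geq m}$ is presented by the Hopf algebroid $(\BP_*/I_m,\BP_*\BP/I_m)$. On this presentation, $\mathcal{N}_m$ is free on the $v_k$ with $k < m$. By~\eqref{eq:rightunit}, its descent datum is
$$\textstyle \eta_R(v_k) = \sum_{0 \leq i \leq k}v_i\,t_{k-i}^{p^i}.$$
If we identify $a_k$ with $\Sigma v_k$, then~\eqref{eq:coproduct} is the composition law in the semidirect product of this groupoid with $V_m$. The semidirect product is the \v{C}ech nerve of the effective epimorphism
$$\Spec(P(m)_*) \longrightarrow X^{\geq m} \longrightarrow BV_m \simeq X_{m,\infty},$$
where the second map classifies the trivial torsor. The proposition follows.
\end{proof}

We recall the exact functor theorem of Landweber~\cite{Landweber} and Yagita~\cite{Yagita}. It states that if $v_m,v_{m+1},\dots$ is regular on a $P(m)_*$-module $R$, then $R \otimes_{P(m)_*}-$ is exact on comodules over $\BP_*\BP/I_m$.

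\begin{proposition}\label{prop:exact}
Let $p$ be odd, and let $E$ be a nonzero $p$-local ring spectrum with $R$ even. Suppose that $I_m = 0$ and that $(v_j)_{m \leq j < \infty}$ is regular. Then $E$ is descent-flat, the heights of the points of $\Spec(R)$ form an interval $[m,n]$, and $X_E \simeq X_{m,n}$.
\end{proposition}

\begin{proof}
By~(P1), there is a ring map $P(m) \to \BP \otimes E$, and the orientation gives a ring map $\BP \otimes E \to E$. Setting the $a_k$ equal to zero makes $P(m)_*V$ a comodule over $\BP_*\BP/I_m$. So the exact functor theorem shows that
\begin{equation}\label{eq:exact}
R \otimes_{P(m)_*}P(m)_*V \longrightarrow E_*V
\end{equation}
is a map of homology theories, and hence, an isomorphism. In particular,
$$\Gamma \simeq R \otimes_{P(m)_*}P(m)_*P(m) \otimes_{P(m)_*}R.$$
Applied to extended comodules, the same theorem shows that $P(m)_*P(m) \otimes_{P(m)_*}R$ is flat over $P(m)_*$. So $E$ is descent-flat, the map $f \colon \Spec(R) \to X_{m,\infty}$ is flat and affine, and the groupoid of $E$ is its \v{C}ech nerve. Therefore, $X_E$ is the image of $f$. A map $T \to X_{m,\infty}$ from an affine Dirac scheme factors through this image if and only if the base-change of $f$ to $T$ is surjective.

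By Proposition~\ref{prop:orbits} for $P(m)$, any two field-valued points of $X_{m,\infty}$ of the same height become isomorphic over a common extension. So the base-change is surjective if and only if every height that occurs in $T$ also occurs in $\Spec(R)$.

Finally, let $j \geq m$ be finite. If $R/I_j \neq 0$, then its non-zero-divisor $v_j$ is not nilpotent, so the height $j$ occurs. If $R/I_j = 0$, then no height $\geq j$ occurs. If $R/I_j \neq 0$ for all $j$, then $I_\infty \neq R$, so infinite height occurs as well. Thus, the heights form an interval $[m,n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $R$ is reduced and $2$ is invertible, $R$ is even. Let $m \leq \infty$ be maximal such that $I_m = 0$. If $m$ is finite, then $v_m$ is nonzero, and hence, not nilpotent. So the criterion and the identification of $X_E$ follow from Theorem~\ref{thm:B} and Proposition~\ref{prop:exact}. The pair $(m,n)$ is realized by $v_n^{-1}P(m)$ for finite $n$ and by $P(m)$ for $n = \infty$. The last statement is Proposition~\ref{prop:Pm} for $m = 0$ and $m = \infty$.
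\end{proof}

\begin{corollary}\label{cor:ss}
Let $E$ and $E'$ be descent-flat ring spectra as in Theorem~\ref{thm:C} with the same pair $(m,n)$. For every spectrum $V$, the Adams spectral sequences of $V$ based on $E$ and on $E'$ are naturally isomorphic from the $E^2$-term onward.
\end{corollary}

\begin{proof}
Choose maps from $P(m)$ to $E$ and $E'$ as above. The proof of Proposition~\ref{prop:exact} applies to the resulting map $P(m) \to E \times E'$, so the two projections induce equivalences of stacks. By~\eqref{eq:exact}, these identify the sheaves defined by $V$. Hence, the projections induce maps of spectral sequences that are isomorphisms on $E^2$-terms.
\end{proof}

\subsection{Commutative algebras}

Power operations rule out the stacks strictly between the two ends of the family, and Proposition~\ref{prop:infinite} rules out thickenings.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
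Let $E$ be descent-flat. If no prime is nilpotent in $R$, then Theorem~\ref{thm:B} applies with $m = 0$ at every prime, and $E$ is Landweber exact. Suppose that $p$ is nilpotent. Then $E$ is $p$-local and rationally trivial. A rationally trivial commutative algebra in spectra is $K(n)$-acyclic for every finite $n$ by~\cite[Theorem~2.1]{MNN}. So Lemma~\ref{lem:visible} shows that all points of $\Spec(R)$ have infinite height, and Proposition~\ref{prop:infinite} shows that $p = 0$ in $R$.

Conversely, let $E$ be Landweber exact. The proof of Proposition~\ref{prop:exact}, with $\MU$ in place of $P(m)$, shows that $E$ is descent-flat and that $X_E \subset X^Q$ is defined by an upper bound $n_p$ for the height at each prime $p$. Since $R$ is torsion-free, Proposition~\ref{prop:infinite} shows that $n_p$ is finite.

If $p = 0$ in $R$, then the Hopkins--Mahowald theorem~\cite[Theorem~4.16]{MNN} provides a map of ring spectra $\Fp \to E$. It follows that
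$$\Gamma \simeq R \otimes_{\Fp}\pi_*(\Fp \otimes \Fp) \otimes_{\Fp}R.$$
So $E$ is descent-flat, and its groupoid is the \v{C}ech nerve of the effective epimorphism $\Spec(R) \to \Spec(\Fp) \to X_{\Fp}$.
\end{proof}

\begin{warning}\label{warn}
The following descent-flat ring spectra show that the main hypotheses are needed.
\begin{enumerate}
\item[(1)] Real $K$-theory is a commutative algebra with noetherian homotopy, and it is descent-flat by~\cite{AHS}. It is not even, and it is not complex orientable.
\item[(2)] Let $E \simeq L_2\MU$ be the $E(2)$-localization at a prime $p$. Since $L_2$ is smashing~\cite{Orange}, we have $E \otimes E \simeq E \otimes \MU$, so $E$ is a descent-flat commutative algebra. By~\cite[Theorem~6.2]{Ravenel},
$$R \simeq \pi_*(\MU_{(p)}) \oplus \Sigma^{-2}\pi_*(\MU_{(p)})/(p^\infty,v_1^\infty,v_2^\infty).$$
This ring is even, its spectrum is connected, and $p$ is a zero-divisor that is not nilpotent. So Theorem~\ref{thm:A} is false without the noetherian hypothesis, and Theorem~\ref{thm:B} is false without coherence.
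\item[(3)] For $p \geq 5$, the ring spectrum $\mathrm{KU} \otimes \mathbb{S}/p^2$ is descent-flat, and its homotopy is even and noetherian of characteristic $p^2$. So Theorem~\ref{thm:A} is false for homotopy commutative ring spectra, and Theorem~\ref{thm:C} is false without reducedness.
\end{enumerate}
\end{warning}

\end{document}
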